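\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{definitioni}{Definition}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathbf D}
\newcommand{\A}{\mathbf A}
\newcommand{\dJ}{\mathrm{dJ}}
\newcommand{\ga}{\mathrm{ga}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Int}{Int}
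\DeclareMathOperator{\Conf}{Conf}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1 (#2).} }

\title{Fundamental groups of rigid spaces are groups of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the de~Jong fundamental group of a rigid space over a field such as $\mathbf Q_p$, $\mathbf C_p$ or $\mathbf F_p(\!(t)\!)$. In every dimension, each of its elements is the monodromy of exactly one geometric loop without backtracking. It is therefore the group of geometric loops up to homotopy, with no completion. The geometric arc fundamental group is a subgroup of it. For a smooth curve, this subgroup consists of the loops made of finitely many geometric arcs. For an affinoid, both groups embed into the profinite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A connected rigid space $X$ has two fundamental groups designed to account for covering spaces of infinite degree, such as $p$-adic period maps. The group $\pi_1^{\dJ}(X,\ov x)$ of de~Jong \cite{dJ} classifies the maps which are, locally on the Berkovich space, disjoint unions of finite \'etale covers. The geometric arc fundamental group $\pi_1^{\ga}(X,\ov x)$ of Achinger, Lara and Youcis \cite{ALY} classifies the larger class of geometric coverings, which is defined by the lifting of arcs in test curves.

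Both are defined as automorphism groups of fiber functors, and this says little about what their elements are. Geometric arcs produce enough automorphisms for Galois theory to work, but one expects a general automorphism to be only a limit of these. Nor is it clear when two loops have the same monodromy. Even for the projective line, what is known concerns quotients and size. De~Jong showed that $\pi_1^{\dJ}(\mathbf P^1_{\mathbf C_p})$ surjects onto $\mathrm{SL}_2(\mathbf Q_p)$. Howe showed that the group of $\mathbf P^1$ depends on the base field, and that the group of a non-zero abelian variety is non-abelian \cite{How1,How2}. The two classes of coverings are known to differ \cite{ALYv}.

In this article we describe the groups themselves. Let $K$ be a non-archimedean field of residue characteristic $p>0$ with a countable dense subset, for instance a closed subfield of $\mathbf C_p$. Let $X$ be a connected $\sigma$-compact Berkovich space over $K$ which is partially proper over an affinoid. Examples are affinoids, analytifications of varieties, proper rigid spaces (algebraic or not), and connected open subsets of these. The dimension and the singularities of $X$ are arbitrary.

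\begin{definitioni}[See Definitions~\ref{def:map} and \ref{def:reduced}]
A \emph{geometric path} in $X$ is a continuous path together with a continuously varying geometric point above it. It is \emph{reduced} if it does not backtrack, that is, if no subpath is a loop which factors, with its geometric points, through a compact tree.
\end{definitioni}

The geometric arcs of \cite{ALY} are the geometric paths whose underlying path is injective.

\begin{thmi}[See Theorem~\ref{thm:main}]
Every element of $\pi_1^{\dJ}(X,\ov x)$ is the monodromy of a reduced geometric loop, which is unique up to isomorphism and reparametrization. Moreover,
\[
 \pi_1^{\dJ}(X,\ov x)=\{\text{geometric loops at }\ov x\}/\text{homotopy}.
\]
\end{thmi}

Thus the definition by covering spaces and the definition by loops give the same group. In addition, cancellation is the only relation between loops, although $X$ may contain cells of any dimension. From the point of view of paths, wild ramification makes every rigid space one-dimensional. The statement has the same form as the description of fundamental groups of one-dimensional metric spaces \cite{CF,CC}, and as the theorem that a path is determined by its signature up to tree-like pieces \cite{HL}.

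The second result identifies the group of \cite{ALY} inside de~Jong's. We call a path \emph{tame} if every analytic function is monotone along it on each side of each parameter (Definition~\ref{def:tame}).

\begin{thmi}[See Theorem~\ref{thm:ga}]
The map $\pi_1^{\ga}(X,\ov x)\to\pi_1^{\dJ}(X,\ov x)$ is injective. Its image consists of the reduced loops which lift, in both directions, to all geometric coverings, and all such loops are tame. If $X$ is a smooth curve, then $\pi_1^{\ga}(X,\ov x)$ is exactly the group of reduced loops which are finite concatenations of geometric arcs.
\end{thmi}

Together with \cite[Theorem~5.4.4]{ALY}, this shows that any two points of $X$ are joined by a tame path along which all geometric coverings have monodromy. A notion of tame path was anticipated in \cite[Remark~5.4.10]{ALY}. In dimension at least two we do not give an intrinsic criterion for a tame loop to lie in $\pi_1^{\ga}$.

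The first theorem has the following consequences (Corollary~\ref{cor:main}).
\begin{enumerate}
\item If $X$ is affinoid, then $\pi_1^{\dJ}(X,\ov x)$ embeds into $\pi_1^{\alg}(X,\ov x)$, as the stabilizer of a path component of the universal profinite cover. In particular it is residually finite.
\item The absolute Galois group of every point of $X$, and the de~Jong group of every connected open subset of $X$, embed into $\pi_1^{\dJ}(X)$.
\item The group $\pi_1^{\dJ}(X,\ov x)$ acts on a uniquely arc connected space. The orbits are the points of $X$, and the stabilizers are their absolute Galois groups.
\end{enumerate}

The proof begins with the equations $u+F(u)^q=g$, which define finite \'etale covers when $q$ is a large power of $p$. They give an approximation theorem with bounds (\S\ref{s:wild}), which we use in two ways. In \S\ref{s:ext} we construct many coverings of $X$ which are increasing unions of affinoids. In \S\ref{s:convex} we show that two points of the universal profinite cover of an affinoid lie in a smallest connected polynomially convex set. An automorphism of the fiber functor singles out such a set, and in \S\ref{s:dJ} we prove that it is an arc. Otherwise one could build a covering on which the automorphism cannot be defined.

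Several of the methods have earlier models. Adding high $p$-th powers to make an \'etale map finite is a trick of Abhyankar, developed in characteristic $p$ by Kedlaya \cite{Ked} and Achinger \cite{Ach}. \'Etale covers of proper hyperbolic curves with a prescribed sheet are constructed in \cite{OAI}; we do not use that result. The gluing argument in \S\ref{s:ext} follows the pattern of Grauert's bump method \cite{Gra}. Proposition~\ref{prop:convex} is analogous to Artin's results on absolutely integrally closed rings \cite{Art}. Geometric paths are a concrete form of the paths in a topos studied in \cite{MW,BM}.

\section{Preliminaries on analytic spaces}

In this section we fix terminology and state the standard results that we use.

\subsection{Spaces and interiors}

The field $K$ is complete for a non-trivial absolute value, has residue characteristic $p>0$, and has a countable dense subset. Fix $\varpi\in K$ with $0<|\varpi|<1$. All analytic spaces are good, separated, strictly $K$-analytic Berkovich spaces, and all radii lie in $\sqrt{|K^\times|}$. We write $Y_V$ for $Y\times_XV$, and $\D^m_V$ for the closed unit polydisc over $V$. For a tuple of functions $g$ we put $|g|=\max|g_i|$. The symbol $\|\cdot\|$ denotes a Banach norm.

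Fix an affinoid $S$. A \emph{space} is an analytic space with a boundaryless (partially proper) morphism to $S$. For an affinoid $U$ over $S$ we write $\Int U$ for the set of points at which $U\to S$ is inner. We use the following facts from \cite[\S2.5, \S3.1, \S3.3]{Ber90}.
\begin{enumerate}[({I}1)]
\item Being inner at a point is a local property, stable under composition and base change. If a composite is inner at a point, so is the first map. Finite maps are inner everywhere. The inclusion of an affinoid domain is inner exactly on its topological interior.
\item A map $\cM(B)\to\cM(A)$ is inner at $y$ if and only if the image of $B^\circ$ in the residue field of $\cH(y)$ is integral over the image of $A^\circ$. So whether $g\colon N\to\D^m_S$ is inner at $y$ depends only on the residue classes of the $g_i(y)$, and coordinates with $|g_i(y)|<1$ may be omitted.
\item A compact set $Q\subseteq U$ lies in $\Int U$ if and only if there is a closed immersion $g\colon U\to\D^m_S$ with $|g|<1$ on $Q$.
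\item A boundaryless map from a compact analytic space to an affinoid is proper, and it is finite if its fibers are finite. A function on a connected space which is proper over a field has constant absolute value.
\end{enumerate}

\subsection{\'Etale maps and coverings}

A map is \emph{quasi-\'etale} if the corresponding map of adic spaces is \'etale. It is \emph{\'etale} if it is also boundaryless; these are the \'etale and partially proper maps of \cite{ALY}. An \'etale map restricts to a finite map between suitable open neighborhoods of any point and of its image. We also use the following.
\begin{enumerate}[({E}1)]
\item Germs $(Y,y)$ of \'etale spaces over $(X,x)$ are equivalent, by $y\mapsto\cH(y)$, to finite separable extensions of $\cH(x)$ \cite[Theorem~3.4.1]{Ber93}.
\item A quasi-\'etale map of affinoids $E\to Z$ such that $\cO(Z)\to\cO(E)$ has dense image is the inclusion of a Weierstrass domain. Indeed, it is a closed immersion into a Weierstrass domain \cite[\S7.3.4]{BGR}, hence an isomorphism onto a union of its components.
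\end{enumerate}

A \emph{geometric point} $\ov x$ of $X$ is a point $x$ with a separable closure of $\cH(x)$. For $Y\to X$ quasi-\'etale, $F_{\ov x}(Y)$ is the set of pairs consisting of a point $y$ above $x$ and an $\cH(x)$-embedding of $\cH(y)$ into this closure.

A map $T\to X$ is a \emph{de~Jong covering} if $X$ has an open cover over whose members $T$ is a disjoint union of finite \'etale covers. A \emph{test curve} is a map $C\to X$ from a smooth separated rigid curve over a complete extension of $K$. Here and below, smooth curves may have boundary. An \'etale map $T\to X$ is a \emph{geometric covering} if, for every test curve and every arc $[0,1]\to C$, each lift of $[0,1)$ to $T_C$ extends continuously to $[0,1]$. De~Jong coverings are geometric coverings, and geometric coverings are closed under composition \cite[\S5.2]{ALY}.

We write $\pi_1^{\dJ}(X;\ov x,\ov x')$ and $\pi_1^{\ga}(X;\ov x,\ov x')$ for the sets of isomorphisms $F_{\ov x}\to F_{\ov x'}$ on these two categories. They are non-empty if $X$ is connected \cite[Theorem~5.4.4]{ALY}.

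\subsection{Continua}\label{ss:continua}

A \emph{continuum} is a non-empty compact connected metrizable space; see \cite{Nad} for the following facts. A directed intersection of continua is a continuum. A continuum which is a finite union of subcontinua of diameter less than $\varepsilon$, for every $\varepsilon>0$, is locally connected. So is the image of a path. A locally connected continuum is arc connected. It is called a \emph{dendrite} if it contains no simple closed curve. Dendrites are contractible and locally contractible.

A continuous map is \emph{light} if its fibers are totally disconnected. Let $Q\to X$ be a light map from a compact metric space to a Hausdorff space, and let $\varepsilon>0$. Then every $x\in X$ has a neighborhood such that all connected subsets of $Q$ lying over it have diameter less than $\varepsilon$. Otherwise a Hausdorff limit would give a non-degenerate continuum in the fiber of $x$.

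\section{Finite \'etale covers of affinoids}\label{s:wild}

In this section we construct the finite \'etale covers on which the rest of the article depends. The hypothesis $p>0$ enters only here.

\subsection{A family of wild covers}

\begin{lem}\label{lem:wild}
Let $V=\cM(A)$ be an affinoid, and let $g_1,\dots,g_m\in A$. Let $F_1,\dots,F_m\in A[u_1,\dots,u_m]$ have the form $F_i=\eta_iu_i^d+(\text{terms of total degree}<d)$, with $\eta_i\in K^\times$ and $d\ge1$. For $q$ a power of $p$, let $Z_q\subseteq\A^m_V$ be defined by
\[
 u_i+F_i(u)^q=g_i\qquad(1\le i\le m).
\]
\begin{enumerate}[(a)]
\item Let $r>1$. For all large $q$, the map $Z_q\to V$ is finite \'etale, and $|F|\le r$ on $Z_q$.
\item Suppose $m=1$. Let $E\to V$ be a map of affinoids with $|F(g)|<1$ on $E$. For large $q$ there are lifts $E\to Z_q$, along which $u$ tends to $g$ in $\cO(E)$ as $q\to\infty$.
\end{enumerate}
\end{lem}

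\begin{proof}
(a) The leading term of the $i$-th equation is $\eta_i^qu_i^{dq}$, so $Z_q$ is finite over $V$. Choose $\rho\ge\max(1,\sup|g|)$ such that $|F_i|=|\eta_i||u_i|^d\ge2$ at all points of $\A^m_V$ with $|u_i|=|u|>\rho$. At such a point,
\[
 |F_i|^q\ge2^{q-1}|\eta_i||u_i|>|u_i|=|g_i-u_i|
\]
as soon as $2^{q-1}|\eta_i|>1$. So for large $q$ we have $|u|\le\rho$ on $Z_q$, and hence $|F|\le\rho^{1/q}$. The Jacobian matrix is $1+(qF_i^{q-1}\partial_jF_i)$. On $Z_q$ the second term is bounded by $|q|$ times a constant independent of $q$. Since $|q|\to0$, the Jacobian is invertible for large $q$.

(b) For small $\delta\in K^\times$, the element $F(g+\delta t)$ of $\cO(E)\langle t\rangle$ is topologically nilpotent. For large $q$, the map $t\mapsto-F(g+\delta t)^q/\delta$ is therefore a contraction of the unit ball of $\cO(E)$. Its fixed point gives a solution $u=g+\delta t$.
\end{proof}

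\subsection{The embedding theorem}

A quasi-\'etale affinoid $E$ over $V=\cM(A)$ is the zero locus, in some $\D^m_V$, of polynomials $f_1,\dots,f_m$ whose Jacobian is invertible on $E$ \cite[1.7.1, 1.7.2]{Hub}. We recall the implicit function theorem in this setting.

\begin{lem}\label{lem:ift}
For all small $\delta\in K^\times$ there is a $V$-isomorphism $E\times\D^m\simeq\{|f|\le|\delta|\}\subseteq\D^m_V$, under which $f=\delta t$ and $u=u(e)+v(e,t)$ with $|v|<1$. Replacing $f$ by a sufficiently close system changes $E$ only by a $V$-isomorphism.
\end{lem}

\begin{proof}
The Jacobian is invertible on some fixed tube $\{|f|\le|\delta_0|\}$. For $\delta$ small, Newton's method solves $f(u+v)=\delta t$ for small $v$ over $\cO(E)\langle t\rangle$. It also solves $f(u+v)=0$ for small $v$ over $\{|f|\le|\delta|\}$. Small solutions are unique, so the two resulting maps are mutually inverse. The zero locus of a close system lies in this tube, where it has equations $t=(\text{small})$. By the contraction principle it is a graph over $E$.
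\end{proof}

Since $A$ has a countable dense subset, it follows that $V$ has only countably many finite \'etale covers up to isomorphism.

\begin{thm}\label{thm:embed}
Every quasi-\'etale map of affinoids $E\to V$ factors as $E\subseteq Z\to V$, where $Z\to V$ is finite \'etale and $E$ is a Weierstrass domain in $Z$.
\end{thm}

\begin{proof}
Present $E$ as above. By Lemma~\ref{lem:ift} we may add $\eta u_i^d$ to $f_i$, with $d$ larger than all the degrees and $\eta\ne0$ small. Choose $\delta$ as in that lemma. Apply Lemma~\ref{lem:wild} with $F=f/\delta$ and $g=0$ to get a finite \'etale cover $Z'=Z_q$.

Let $E'\subseteq Z'$ be the Weierstrass domain $\{|u|\le1\}$. On it $|F|\le1$. So $E'$ is the preimage of the zero section under the endomorphism
\[
 (e,t)\longmapsto\bigl(e,\,(t_i^q+u_i(e)+v_i(e,t))_i\bigr)
\]
of $E\times\D^m$. This endomorphism is finite, because its reduction is \cite[\S6.3.5]{BGR}. It is surjective on each fiber for reasons of dimension. So $E'\to E$ is finite and surjective. It is \'etale, since both sides are quasi-\'etale over $V$.

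Let $Z\to V$ be the finite \'etale cover whose geometric fibers are the sets of subsets of the geometric fibers of $Z'$. The finite \'etale subspace $E'\subseteq E\times_VZ'$ defines a map $E\to Z$. For $\varphi\in\cO(Z')$, summing $\varphi$ over a subset gives a function on $Z$ whose pullback to $E$ is $\operatorname{Tr}_{E'/E}(\varphi)$. The trace is continuous and surjective, and $\cO(Z')$ has dense image in $\cO(E')$. Hence $\cO(Z)$ has dense image in $\cO(E)$, and (E2) applies.
\end{proof}

\subsection{Approximation with bounds}

\begin{prop}\label{prop:runge}
Let $V$ be a Weierstrass domain in an affinoid $V^+$, and let $E\to V^+$ be a quasi-\'etale affinoid. Let $G$ be a tuple of functions on $E$ with $|G|<1$ on $E_V$. Then there are a finite \'etale cover $Z\to V^+$ containing $E$ as a Weierstrass domain, and a tuple $G'$ of functions on $Z$, such that $|G'|<1$ on $Z_V$ and $G'|_E$ is as close to $G$ as we wish.
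\end{prop}

\begin{proof}
Start with $E\subseteq Z$ as in Theorem~\ref{thm:embed}. We may replace $Z$ by any finite \'etale cover of it to which $E$ lifts, since $E$ remains a Weierstrass domain by (E2). So we may treat one function $G$ at a time. By density we may assume that $G\in R=\cO(Z)$.

Write $E=\{|a|\le1\}\subseteq Z$ and $V=\{|b|\le1\}\subseteq V^+$, so that $\cO(E_V)=R\langle s,t\rangle/(s-a,t-b)$. In this algebra $G$ is topologically nilpotent. So for some $n\ge1$ there are $\lambda_i,\mu_k\in R\langle s,t\rangle$ such that
\[
 P=G^n-\sum\lambda_i\,(s_i-a_i)-\sum\mu_k\,(t_k-b_k)
\]
has norm less than $1$. We may truncate the $\lambda_i$ and $\mu_k$. Then $P\in R[s,t]$ is a polynomial, its coefficients have absolute value less than $1$ on $Z$, and $P(a,b)=G^n$.

Choose $r>1$ such that $|P(s,t)|<1$ whenever $|s|\le r$ and $|t|\le1$. Apply Lemma~\ref{lem:wild} to each $g=a_i$, with $F=\varpi u^d$ and $d$ large. After replacing $Z$, we obtain a tuple $a'$ with $|a'|\le r$ on all of $Z$. We take it so close to $a$ on $E$ that $|G^n-P(a',b)|<|\varpi|$ there.

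Apply Lemma~\ref{lem:wild} once more, with $g=G$ and $F=(u^n-P(a',b))/\varpi$. After replacing $Z$, we obtain a function $G'$, close to $G$ on $E$, with $|G'^n-P(a',b)|<1$ on all of $Z$. On $Z_V$ we have $|P(a',b)|<1$, and therefore $|G'|<1$.
\end{proof}

\section{Coverings exhausted by affinoids}\label{s:ext}

In this section we pass from affinoids to an arbitrary space $X$, which may have no non-constant meromorphic functions and no non-trivial finite \'etale covers.

\subsection{Patches and charts}

\begin{definition}
A \emph{patch} over $X$ is a quasi-\'etale affinoid $U\to X$ which embeds over $X$, as an affinoid domain contained in $\Int U^+$, into another quasi-\'etale affinoid $U^+\to X$. A \emph{chart} is a patch which is an affinoid domain of $X$.
\end{definition}

Every point of $X$ has a basis of neighborhoods which are charts. Note that $\Int U^+\to X$ is \'etale.

\begin{lem}\label{lem:patch}
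Let $U$ be a patch over $X$.
\begin{enumerate}[(a)]
\item One can choose $U^+$ so that $U$ is a Weierstrass domain in it. Every quasi-\'etale affinoid over $U$ is a patch.
\item Let $M\to X$ be \'etale and let $U\to M$ be an $X$-morphism. Then $U$ is a patch over $M$. If $U$ is an affinoid domain of $M$, then the $U^+$ in (a) can be chosen to be one too.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Theorem~\ref{thm:embed} over $U^+$. For (b), the \'etale map $M\times_XU^+\to U^+$ has a section over $U$. By (E1) it is a local isomorphism along this compact section, on which it is injective. So it is an isomorphism on a neighborhood of the section. Thus $U\to M$ extends to $U^+$, once we shrink $U^+$ to a small Weierstrass neighborhood of $U$. The same argument applied to $\Int U^+\to M$ gives the last claim.
\end{proof}

\subsection{The extension theorem}

\begin{thm}\label{thm:ext}
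Let $U$ be a patch over $X$ and let $V$ be a chart. There is a patch $U'$ with $U\subseteq\Int U'$ such that $U'_V\to V$ is finite \'etale.
\end{thm}

\begin{proof}
We replace the part of $U^+$ lying over a neighborhood of $V$ by a large part of a finite \'etale cover, and then find an affinoid in the result. Choose an affinoid domain $V^+\subseteq X$ in which $V$ is a Weierstrass domain, with $V\subseteq\Int V^+$. Choose a closed immersion $h\colon V^+\to\D^l_S$ with $|h|<1$ on $V$.

\step{1}{An affinoid with small faces}
We claim that there are an affinoid domain $H$ with $U\subseteq H\subseteq U^+$, and a closed immersion $G\colon H\to\D^m_S$, with two properties. First, $|G|<1$ on $U$. Second, each \emph{face} $\{|G_j|=1\}$ lies either over $X\setminus V$ or over $\Int V^+$.

The preimages of these two open sets cover $U^+$. Refine this cover by a standard rational cover, with members $\{|f_k|=|f|\}$, where the $f_k\in\cO(U^+)$ have no common zero \cite[\S8.2.2]{BGR}. Let $g$ be a closed immersion of $U^+$ into a polydisc over $S$ with $|g|<1$ on $U$. Choose $c\in K^\times$ with $|c|<\inf|f|$, and then $n$ with $|g|^n|f|<|c|$ on $U$. Put
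\[
 H=\{|g|^n|f|\le|c|\},\qquad G=(g_i,\ g_i^nf_k/c)_{i,k}.
\]
The faces of the $g_i$ are empty. On the face of $g_i^nf_k/c$ we have $|f_k|=|f|$. This proves the claim.

\step{2}{A Cousin problem}
Put $B=H_{V^+}$. The map $(G,h)\colon B\to\D^{m+l}_S$ is a closed immersion. Let $J$ be the set of indices whose face meets $H_V$. These faces lie over $\Int V^+$. So there is a finite union $A\subseteq H$ of affinoid domains which is disjoint from them and satisfies $H=A\cup B$. Write $G_J=(G_j)_{j\in J}$, and choose $c_1<c_2<1$ with $|G_J|\le c_1$ on $A\cup U$. Put
\[
 H^\circ=\{|G_J|<c_2\},\quad E^\circ=B\cap H^\circ,\quad E_1=B\cap\{|G_J|\le c_1\},\quad E=B\cap\{|G_J|\le c_2\}.
\]
Then $(A\cup U)\cap B\subseteq E_1\subseteq E^\circ\subseteq E$. By the definition of $J$, we have $|G|<1$ on $E_V$.

By Tate's acyclicity theorem for $H$, the map of Banach spaces
\[
 \cO(A)\oplus\cO(\D^{m+l}_S)\longrightarrow\cO(A\cap B),\qquad(\alpha,P)\longmapsto\alpha-P(G,h)
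\]
is surjective. Replacing $G|_E$ by a close tuple $G'$ changes this map by an operator of small norm. By the open mapping theorem, there is a constant $\kappa$ with the following property. For all $G'$ close enough to $G$ in $\cO(E)^m$, each $\varphi\in\cO(A\cap B)$ can be written as $\alpha-P(G',h)$ with $\sup|\alpha|,\sup|P|\le\kappa\|\varphi\|$.

Take $Z\supseteq E$ and $G'$ from Proposition~\ref{prop:runge}. We take $G'$ so close to $G$ that the above applies, that $|G'-G|<1$ on $E$, and that $\|G'_j-G_j\|<1/\kappa$ on $A\cap B$.

\step{3}{Gluing}
Let $B'=\{|G'|\le1\}\subseteq Z$. It contains $E$ and $Z_V$, and $(G',h)\colon B'\to\D^{m+l}_S$ is finite.

The set $E^\circ$ is open in $B'$. Indeed, $(G,h)\colon E\to\D^{m+l}_S$ is inner at each $y\in E^\circ$. By (I2) so is $(G',h)$, which factors through $B'$. By (I1), $E$ is a neighborhood of $y$ in $B'$.

Glue $A$ and $B'$ along $A\cap B$. We get a compact analytic space $N$ \cite[Proposition~1.3.3]{Ber93}, quasi-\'etale over $X$, with $N_V=Z_V$. It is separated, because $A\cap B\to A\times_XB'=(A\cap B)\times_{V^+}B'$ is a graph and so a closed immersion. It is good, because it is covered by the open subsets $H^\circ=A\cup E^\circ$ and $B'\setminus A$. Step~2 gives the following.
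\begin{enumerate}
\item[$(*)$] If $\alpha_0\in\cO(A)$ and $\beta_0\in\cO(B')$ satisfy $\|\beta_0-\alpha_0\|<1/\kappa$ on $A\cap B$, then there is $\psi\in\cO(N)$ with $|\psi-\alpha_0|<1$ on $A$ and $|\psi-\beta_0|<1$ on $B'$.
\end{enumerate}
Indeed, write $\beta_0-\alpha_0=\alpha-P(G',h)$, and glue $\alpha_0+\alpha$ with $\beta_0+P(G',h)$.

\step{4}{Global functions}
The Weierstrass domain $E_1\subseteq B'$ is disjoint from the compact set $B'\setminus E^\circ$. So there is a tuple $w$ on $B'$ with $|w|<1$ on $E_1$ and $|w|>1$ on $B'\setminus E^\circ$. Replacing the $w_i$ by powers, we may assume that $w_i$ and all $w_ih_k^n$ have norm less than $1/\kappa$ on $A\cap B$. Fix $n$ so large that the tuple $W=(w_ih_k^n)_{i,k}$ satisfies $|W|<1$ on $Z_V$.

Apply $(*)$ to the pairs $(G,G')$, $(0,w)$ and $(0,W)$. This gives tuples $\wh G$, $\wh w$ and $\wh W$ on $N$. Put $N'=\{|\wh W|\le1\}\subseteq N$, and let $\Phi=(\wh G,\wh W)$ be the resulting map from $N'$ to a polydisc over $S$.

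\step{5}{The map $\Phi$ is finite}
We first show that $\wh G\colon N\to\D^m_S$ is inner at every $y\in N'$. If $y\in H^\circ$, this follows from (I2) by comparison with $G$. Otherwise $y\in B'\setminus E^\circ$, so $|w(y)|>1$ and $|W(y)|\le1$. Hence $|h(y)|<1$, and the claim follows from (I2) by comparison with $(G',h)$. By base change $\Phi$ is boundaryless, hence proper.

Let $Q$ be a connected component of a fiber of $\Phi$. By (I4), $|\wh w|$ is constant on $Q$. If it exceeds $1$, then $Q\subseteq B'\setminus A$. Otherwise $Q\subseteq H^\circ$. Absolute values of functions separate the points of the affinoids $B'$ and $H$. So in both cases $Q$ is a point, again by (I4). Thus $\Phi$ is finite, and $N'$ is affinoid.

Finally, $|\Phi|<1$ on the compact set $U\cup Z_V$. So $U'=\{|\Phi|\le r\}$ has the required properties for $r<1$ close to $1$.
\end{proof}

\subsection{Construction of coverings}

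\begin{definition}
Let $V$ be a chart. A \emph{$V$-extension} of a connected patch $U$ is a connected patch $U'$ with $U\subseteq\Int U'$, such that $U_V$ lies in a clopen subset of $U'_V$ which is finite over $V$.

An \emph{atlas} is a countable family $\cU$ of charts whose interiors cover $X$. A \emph{$\cU$-covering} is an \'etale map $T\to X$ such that, for each $V\in\cU$, all components of $T_V$ are finite over $V$.
\end{definition}

The $\cU$-coverings are de~Jong coverings, and they are closed under finite products. If $X$ is $\sigma$-compact, then every de~Jong covering is a $\cU$-covering for all sufficiently fine atlases $\cU$.

\begin{cor}\label{cor:ext}
Let $U$ be a connected patch, and let $\varphi\colon U\to M$ be an $X$-morphism to an \'etale $X$-space. Suppose that the components of $M_V$ which meet $\varphi(U)$ are finite over the chart $V$. Then $\varphi$ extends to a $V$-extension of $U$.
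\end{cor}

\begin{proof}
There are finitely many such components, and their union is a chart of $M$ by Lemma~\ref{lem:patch}. Apply Theorem~\ref{thm:ext} to the space $M$, and take the component containing $U$.
\end{proof}

\begin{lem}\label{lem:union}
Let $U_0\subseteq U_1\subseteq\cdots$ be connected patches, where $U_{n+1}$ is a $V_n$-extension of $U_n$. Then $Y=\bigcup U_n$ is \'etale over $X$. Every component of $Y_{V_n}$ which meets $U_n$ is contained in $U_{n+1}$ and is finite over $V_n$. If each member of an atlas $\cU$ occurs infinitely often among the $V_n$, then $Y$ is a $\cU$-covering. In particular, every connected patch embeds in a $\cU$-covering.
\end{lem}

\begin{proof}
The space $Y$ is the increasing union of the \'etale spaces $\Int U_n$. A finite \'etale $V_n$-space embedded in $Y_{V_n}$ is clopen. This gives the second claim, and the third follows. The last one follows by applying Corollary~\ref{cor:ext} repeatedly with $M=X$.
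\end{proof}

\section{Convexity in the universal profinite cover}\label{s:convex}

In this section we show that the universal profinite cover of an affinoid of any dimension resembles a tree.

\subsection{The universal profinite cover}

Let $U$ be a connected affinoid with a geometric base point. Consider the tower of its pointed connected finite \'etale covers $Z$. Put $\wt U=\varprojlim Z$, as a topological space, and $\cO(\wt U)=\varinjlim\cO(Z)$. The tower is countable, so $\wt U$ is a continuum. The fibers of $\wt U\to U$ are profinite.

For $w\in\wt U$, with images $w_Z\in Z$, put $k(w)=\varinjlim\cH(w_Z)$. By (E1) and Theorem~\ref{thm:embed}, every finite separable extension of $\cH(w_U)$ is a residue field of a finite \'etale cover of $U$. So $k(w)$ is a separable closure of $\cH(w_U)$. Thus each point of $\wt U$ is a geometric point of the tower, and can serve as base point.

\begin{lem}\label{lem:inj}
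A pointed quasi-\'etale map $W\to U$ of connected affinoids induces an injection $\wt W\to\wt U$. If $W$ is a pointed affinoid domain in a member $Z$ of the tower, then the image is the component of the preimage of $W$ which contains the base point.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:embed} we may assume that $W\subseteq Z$. The component in question is the inverse limit of the pointed components of $W\times_ZZ'$, for $Z'$ in the tower. These are cofinal among the pointed connected finite \'etale covers $W'$ of $W$. Indeed, $W'$ embeds in a finite \'etale cover $Z'$ of $Z$ by Theorem~\ref{thm:embed}, and is then a component of $W\times_ZZ'$.
\end{proof}

\subsection{Convex sets}

\begin{definition}
A subcontinuum $C\subseteq\wt U$ is \emph{convex} if for each $z\notin C$ there is $f\in\cO(\wt U)$ with $|f(z)|>\sup_C|f|$.
\end{definition}

An intersection of convex sets is convex if it is non-empty and connected. Components of Weierstrass domains are Weierstrass domains. So Theorem~\ref{thm:embed} and the proof of Lemma~\ref{lem:inj} show that all the sets $\wt W$ are convex.

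Conversely, a convex set $C$ is the inverse limit of the connected Weierstrass domains $W$, in members of the tower, which contain its image. It is the intersection of the corresponding sets $\wt W$, based at a point of $C$. Hence a subset of $\wt W$ is convex in $\wt W$ if and only if it is convex in $\wt U$.

\begin{prop}\label{prop:convex}
If two convex sets $C_1,C_2\subseteq\wt U$ meet, then $C_1\cup C_2$ and $C_1\cap C_2$ are convex.
\end{prop}

\begin{proof}
Let $z\notin C=C_1\cup C_2$. Taking powers and rescaling, we find $f_1,f_2$ on some member $Z$ of the tower with $|f_i|\le|\varpi|$ on $C_i$ and $|f_i(z)|>1$. Fix $r$ with $1<r<|\varpi|^{-1}$. By Lemma~\ref{lem:wild}, for large $q$ the equation $u_i+u_i^q=f_i$ defines a finite \'etale cover of $Z$ on which $|u_i|\le r$. Over $\{|f_i|\le|\varpi|\}$ it has a section on which $|u_i|\le|\varpi|$.

Choose a $Z$-morphism from the tower to this cover which sends one point of $C_i$ into the section. As $C_i$ is connected, it sends all of $C_i$ there. In this way $u_i\in\cO(\wt U)$. The equation forces $|u_i(z)|>1$. So $|u_1u_2|\le r|\varpi|<1$ on $C$, while $|u_1u_2(z)|>1$. Thus $C$ is convex.

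Next we show that every double covering space of $C$ has a section. Write $C=\varprojlim W$ as above. By continuity of \v Cech cohomology, the covering is pulled back from some $W$. A finite topological covering of $W$ underlies a finite \'etale cover \cite[Lemma~2.6]{dJ}. So it has a section over $\wt W\supseteq C$.

Suppose that $C_1\cap C_2=P\sqcup Q$, with $P$ and $Q$ closed and non-empty. Glue the trivial double coverings of $C_1$ and $C_2$ by the identity over $P$ and by the transposition over $Q$. The result has no section, as the $C_i$ are connected. This contradiction shows that $C_1\cap C_2$ is connected, hence convex.
\end{proof}

So the convex sets containing two given points $w,w'$ form a directed family. Their intersection $[w,w']$ is the smallest convex set containing both.

\begin{cor}\label{cor:dendrite}
The image of every path in $\wt U$ is a convex dendrite. In particular, an arc with endpoints $w$ and $w'$ equals $[w,w']$.
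\end{cor}

\begin{proof}
Fix a metric on $\wt U$, and let $\varepsilon>0$. The map $\wt U\to U$ is light. So we can subdivide the path such that each part lies in a component, of diameter less than $\varepsilon$, of the preimage of an affinoid domain. By Proposition~\ref{prop:convex}, the union of these components is convex. Letting $\varepsilon\to0$ shows that the image is convex.

A simple closed curve is a union of two arcs with disconnected intersection. By Proposition~\ref{prop:convex} there is none in $\wt U$. Finally, no proper subcontinuum of an arc contains both its endpoints.
\end{proof}

\section{Geometric paths}

In this section we define geometric paths and relate them to ordinary paths in the spaces $\wt U$. From now on, $X$ is a connected $\sigma$-compact space.

\subsection{Definitions}

\begin{definition}\label{def:map}
Let $I$ be a topological space. A \emph{geometric map} $\ov\gamma\colon I\to X$ consists of
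\begin{itemize}
\item a continuous map $\gamma\colon I\to X$,
\item a geometric point $\ov\gamma(t)$ above $\gamma(t)$, for every $t\in I$,
\item a topology on $Y_{\ov\gamma}=\coprod_tF_{\ov\gamma(t)}(Y)$, for every \'etale $Y\to X$,
\end{itemize}
such that $Y_{\ov\gamma}\to I$ is a local homeomorphism and $X$-morphisms induce continuous maps. A \emph{lift} of $\ov\gamma$ to $Y$ is a continuous section of $Y_{\ov\gamma}\to I$.
\end{definition}

An isomorphism of geometric maps is a family of isomorphisms of geometric points which respects the topologies. Geometric maps can be pulled back along continuous maps $I'\to I$. They can be composed with \'etale maps $X\to X'$, using base change of \'etale spaces.

A continuous map between local homeomorphisms over $I$ is open. Hence $Y\mapsto Y_{\ov\gamma}$ preserves open embeddings, disjoint unions and fiber products. It follows that a lift defines a continuous map $I\to Y$. Since the diagonal of $Y\to X$ is clopen, two lifts agree on a clopen set. Consequently finite \'etale maps induce finite covering maps.

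Suppose that $I$ is a dendrite or a square and that $T$ is a de~Jong covering. Then $T_{\ov\gamma}\to I$ is a covering map, and so it is trivial.

A \emph{geometric path} from $\ov x$ to $\ov x'$ is a geometric map on a compact interval, possibly a single point, with identifications of its two ends with $\ov x$ and $\ov x'$. We regard geometric paths up to isomorphism and increasing reparametrization. Lifting defines the \emph{monodromy} of the path, an element of $\pi_1^{\dJ}(X;\ov x,\ov x')$. A \emph{homotopy} is a geometric map on a square, two opposite sides of which are identified with the constant maps $\ov x$ and $\ov x'$. For this purpose, a path defined on a point is viewed as a constant path. Homotopic paths have the same monodromy.

For injective $\gamma$ we recover the geometric arcs of \cite[Definition~4.2.1]{ALY}. Monodromy in finite \'etale covers of open sets gives the \'etale paths of that definition. These in turn determine the topologies, because \'etale maps are locally finite.

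\begin{definition}\label{def:reduced}
A geometric path $\ov\gamma$ \emph{backtracks} on $[a,b]$, where $a<b$, if $\ov\gamma|_{[a,b]}$ is the pullback of a geometric map on a dendrite $D$ along a closed path $[a,b]\to D$. It is \emph{reduced} if it backtracks on no interval.
\end{definition}

Paths defined on a single point are reduced. They are the isomorphisms $\ov x\simeq\ov x'$.

\subsection{Development}\label{ss:dev}

Fix a geometric point $\ov x$ and an atlas $\cU_0$. Using Lemma~\ref{lem:union}, fix a $\cU_0$-covering $Y=\bigcup Y_n$, where the $Y_n$ are connected patches pointed over $\ov x$ and $Y_n\subseteq\Int Y_{n+1}$. The patch $Y_0$ may be prescribed. Put
\[
 \wh X=\bigcup_n\wt Y_n,
\]
with base point $\wt x$. Compact sets, convex sets and paths in $\wh X$ are always understood to lie in some $\wt Y_n$. The maps $\wt Y_n\to X$ are light.

A \emph{based patch} is a connected pointed patch $(U,u)$ with a pointed $X$-morphism to $Y$. It determines a convex set $\wt U\subseteq\wh X$ containing $\wt x$.

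Each $\wt Y_n$ carries a \emph{tautological} geometric map to $X$, with geometric points $k(w)$. To define its topologies, let $M\to X$ be \'etale and let $m\in F_{k(w)}(M)$. By (E1), $m$ is induced by a germ of $X$-morphism $(Z,w_Z)\to M$, for some $Z$ in the tower of $Y_{n+1}$. This germ gives a local section through $m$. By (E1) again, any two such sections through $m$ agree near $w$. So they define the required topology. The construction is compatible with increasing $n$. If $U$ is a based patch, an $X$-morphism $U\to M$ gives a lift over $\wt U$, because it extends to some $U^+$.

\begin{lem}\label{lem:dev}
Let $\ov\gamma$ be a geometric map on a dendrite $I$, and let $t_0\in I$. Let $w\in\wh X$, and fix an isomorphism of geometric points $\ov\gamma(t_0)\simeq k(w)$. There are a unique continuous map $\wt\gamma\colon I\to\wh X$ with $\wt\gamma(t_0)=w$, and a unique isomorphism of $\ov\gamma$ with the pullback of the tautological map, which extend these data.
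\end{lem}

\begin{proof}
The map $\ov\gamma$ has a unique lift to $Y$ with the given value at $t_0$. Choose $n$ such that this lift lies in $\Int Y_n$ and $w\in\wt Y_n$. For each $Z$ in the tower of $Y_n$, it lifts uniquely to a lift $s_Z$ to $\Int Z$ with the given value at $t_0$. In the limit we obtain $\wt\gamma$ and isomorphisms $\ov\gamma(t)\simeq k(\wt\gamma(t))$, and these are forced on us.

It remains to compare the two topologies on $M_{\ov\gamma}$. Through every point there is a local section obtained by composing some $s_Z$ with a germ of morphism to $M$. It is continuous for both topologies, so they agree.
\end{proof}

We call $\wt\gamma$ the \emph{development} of $\ov\gamma$. Paths starting at $\ov x$ are developed starting at $\wt x$.

\begin{prop}\label{prop:reduced}
A geometric path starting at $\ov x$ is reduced if and only if its development is injective. Every such path is homotopic to a reduced one.
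\end{prop}

\begin{proof}
Suppose that $\wt\gamma(a)=\wt\gamma(b)$ with $a<b$. By Corollary~\ref{cor:dendrite}, $\ov\gamma$ backtracks through the dendrite $\wt\gamma([a,b])$. Conversely, suppose that $\ov\gamma$ backtracks on $[a,b]$ through $D$. Developing the geometric map on $D$ shows that $\wt\gamma(a)=\wt\gamma(b)$.

The image of $\wt\gamma$ is a dendrite. So $\wt\gamma$ is homotopic, within its image, to the arc or point joining its endpoints. Pull back the tautological map along this homotopy.
\end{proof}

\section{The de~Jong fundamental group}\label{s:dJ}

In this section we prove the main result. We keep the notation of \S\ref{ss:dev}.

\subsection{Statement and consequences}

\begin{thm}\label{thm:main}
Let $X$ be a connected $\sigma$-compact space, and let $\ov x,\ov x'$ be geometric points of $X$. Then the natural maps
\[
 \left\{\begin{array}{c}\text{reduced geometric paths}\\ \text{from $\ov x$ to $\ov x'$}\end{array}\right\}
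 \longrightarrow
 \left\{\begin{array}{c}\text{geometric paths from $\ov x$ to $\ov x'$}\\ \text{up to homotopy}\end{array}\right\}
 \longrightarrow\pi_1^{\dJ}(X;\ov x,\ov x')
\]
are bijective.
\end{thm}

\begin{cor}\label{cor:main}
Let $X$ be a connected $\sigma$-compact space.
\begin{enumerate}[(a)]
\item If $X$ is affinoid, then $\pi_1^{\dJ}(X,\ov x)\to\pi_1^{\alg}(X,\ov x)$ is injective. Its image is the stabilizer of the path component of $\wt x$ in $\wt X$.
\item The absolute Galois group of $\cH(x)$ embeds in $\pi_1^{\dJ}(X,\ov x)$. Every \'etale map $T\to X$ with $T$ connected induces an injection on de~Jong fundamental groups.
\item The path component $\mathcal T$ of $\wt x$ in $\wh X$ is uniquely arc connected. The group $\pi_1^{\dJ}(X,\ov x)$ acts on the set $\mathcal T$, taking arcs to arcs. The set of orbits is $X$, and the stabilizer of a point above $z\in X$ is the absolute Galois group of $\cH(z)$.
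\end{enumerate}
\end{cor}

We first record a lemma, which is used again in \S\ref{s:ga}.

\begin{lem}\label{lem:image}
Let $T\to X$ be \'etale, with $T$ connected. Then $T$ is a $\sigma$-compact space, and the image in $X$ of a reduced geometric path in $T$ is reduced.
\end{lem}

\begin{proof}
The space $T$ is connected, locally connected, locally compact and locally second countable. It maps with discrete fibers to the second countable space $X$. So it is second countable, by the Poincar\'e--Volterra theorem \cite[I, \S11.7]{Bou}.

By Proposition~\ref{prop:reduced}, a reduced path in $T$ comes from an injective path in $\wt U$, for some patch $U$ over $T$. This is also a patch over $X$. Choose $Y$ with $Y_0=U$, and apply the same proposition to $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), take $S=Y_n=X$, so that $\wh X=\wt X$. The image of a loop in $\pi_1^{\alg}$ is given by the endpoint of its development, viewed as a geometric point of the tower above $\ov x$. This endpoint determines the reduced loop, by Corollary~\ref{cor:dendrite}. It can be any geometric point above $\ov x$ in the path component of $\wt x$.

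Part (b) follows from the uniqueness in the theorem and Lemma~\ref{lem:image}.

For (c), the theorem identifies $\mathcal T$ with the set of isomorphism classes of pairs $(\ov z,\theta)$ with $\theta\in\pi_1^{\dJ}(X;\ov x,\ov z)$. The group acts by precomposition, with the stated orbits and stabilizers. The arc from $(\ov z,\theta)$ to $(\ov z',\theta')$ consists of the composites of $\theta$ with the initial segments of the reduced path representing $\theta'\theta^{-1}$. This description is invariant under the action.
\end{proof}

For the proof of the theorem, fix $\theta\in\pi_1^{\dJ}(X;\ov x,\ov x')$. All charts below are taken inside members of $\cU_0$. In particular, every $\cU_0$-covering is a $\cU$-covering for each atlas $\cU$ that we consider.

\subsection{Carriers}

\begin{definition}
A based patch $(U,u)$ is a \emph{$\cU$-carrier} of $\theta$ if, for every $\cU$-covering $T$ and every $X$-morphism $\varphi\colon U\to T$, we have $\theta(\varphi(u))\in\varphi(F_{\ov x'}(U))$.
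\end{definition}

\begin{lem}\label{lem:game}
Let $\cP$ be a non-empty class of based patches. Suppose that for all $U\in\cP$ and $V\in\cU$, every $X$-morphism from $U$ to a $\cU$-covering extends to a based $V$-extension of $U$ which lies in $\cP$. Then $\cP$ contains a $\cU$-carrier.
\end{lem}

\begin{proof}
Suppose not. List the members of $\cU$ as $V_0,V_1,\dots$, each occurring infinitely often, and pick $U_0\in\cP$. Given $U_n\in\cP$, choose a map $\varphi_n\colon U_n\to T_n$ which shows that $U_n$ is not a carrier. Then choose a $V_n$-extension $U_{n+1}\in\cP$ to which $(\varphi_0,\dots,\varphi_n)$ extends.

By Lemma~\ref{lem:union}, the union $Y'=\bigcup U_n$ is a $\cU$-covering. All the $\varphi_n$ extend to it. The element $\theta(u)$ of $F_{\ov x'}(Y')$ lies in $F_{\ov x'}(U_n)$ for some $n$. Then $\theta(\varphi_n(u))=\varphi_n(\theta(u))$ contradicts the choice of $\varphi_n$.
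\end{proof}

\begin{cor}\label{cor:carrier}
For every $\cU$-covering $T$ and every $t\in F_{\ov x}(T)$, there is a $\cU$-carrier with a pointed map to $(T,t)$.
\end{cor}

\begin{proof}
The class of based patches admitting such a map is non-empty. It satisfies the hypothesis of Lemma~\ref{lem:game}. To see this, apply Corollary~\ref{cor:ext} to the product of $Y$, $T$ and the given covering.
\end{proof}

\begin{lem}\label{lem:endpoint}
There are a point $\wt x'\in\wh X$ and an isomorphism of geometric points $k(\wt x')\simeq\ov x'$ with the following property. For every atlas $\cU$ and every $\cU$-carrier $U$, we have $\wt x'\in\wt U$. The resulting element $e_U\in F_{\ov x'}(U)$ satisfies $\theta(\varphi(u))=\varphi(e_U)$ for all maps $\varphi$ from $U$ to a $\cU$-covering.
\end{lem}

\begin{proof}
Let $U$ be a $\cU$-carrier, and choose an embedding $\iota$ of $U$ into a $\cU_0$-covering. There is a unique $e_U$ with $\theta(\iota(u))=\iota(e_U)$. Applying the definition to $(\iota,\varphi)$ shows that $\theta(\varphi(u))=\varphi(e_U)$ for all $\varphi$. If $U\to U'$ is a map of based patches, then $U'$ is a carrier and $e_U$ maps to $e_{U'}$.

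We claim that every member $(Z,z)$ of the tower of $U$ is again a $\cU$-carrier. Let $d$ be its degree, and let $\varphi\colon Z\to T$ be a map to a $\cU$-covering. After taking the product with an embedding, we may assume that $\varphi$ is an embedding. Let $\Conf_d(T)$ be the quotient, by the symmetric group, of the complement of the diagonals in the $d$-th fiber power of $T$. It is a $\cU$-covering (quotients exist by \cite[\S2]{dJ}). Its geometric fibers are the sets of $d$-element subsets of those of $T$, and $\theta$ acts on it accordingly.

The fibers of $Z\to U$ define a map $U\to\Conf_d(T)$. Since $U$ is a carrier, $\theta$ maps the image under $\varphi$ of the fiber above $u$ onto the image of the fiber above $e_U$. In particular $\theta(\varphi(z))\in\varphi(F_{\ov x'}(Z))$, as claimed.

The compatible elements $e_Z$ define a point of $\wt U$, with an isomorphism of its geometric point with $\ov x'$. This is compatible with maps of carriers. Any two carriers, for any atlases, are $\cU_0$-carriers and map to a common $Y_n$. So the resulting point of $\wh X$ and the isomorphism are independent of all choices.
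\end{proof}

Put $\Sigma=[\wt x,\wt x']$. By convexity, $\Sigma\subseteq\wt U$ for every carrier $U$.

\subsection{Extensions which avoid a compact set}

Let $V$ be a chart, and let $w\in\wh X$ lie over $V$. Let $W$ be the component of $Y_V$ below $w$; it is finite over $V$. The \emph{$V$-piece} through $w$ is the convex set $\wt W\subseteq\wh X$, based at $w$. If $W\subseteq Y_n$ and $w\in\wt Y_n$, then by Lemma~\ref{lem:inj} it is the component of $w$ in the preimage of $V$ in $\wt Y_n$.

\begin{lem}\label{lem:avoid}
Let $U$ be a based patch, and let $R\subseteq\wh X$ be a compact set disjoint from $\wt U$. Suppose that no $V$-piece meets both $R$ and $\wt U$. Then there is a based $V$-extension $U'$ of $U$ with $\wt U'\cap R=\varnothing$. If $V\in\cU$, we may also arrange that a given map from $U$ to a $\cU$-covering $T$ extends to $U'$.
\end{lem}

\begin{proof}
Choose $n$ such that $R\subseteq\wt Y_n$, and such that $\Int Y_n$ contains the image of $U$ and all components of $Y_V$ which meet that image. By compactness there is a Galois cover $Z'$ in the tower of $Y_n$ with two properties: the images of $R$ and $\wt U$ in $Z'$ are disjoint, and no component of $Z'_V$ meets both.

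Let $Z$ be the quotient of $Z'$ by the image of $\pi_1^{\alg}(U)$. Then $U$ lifts to $Z$. The preimage in $Z'$ of the image of $U$ is the image of $\wt U$. Moreover, every component of $Z'_V$ surjects onto a component of $Z_V$. So the image $R_Z$ of $R$ in $Z$ meets neither the image of $U$, nor any component of $Z_V$ which meets the image of $U$.

Hence Corollary~\ref{cor:ext} applies to $M=(\Int Z\setminus R_Z)\times_XT$, where $T=X$ if no covering is given. For the resulting extension $U'$, the map $\wt U'\subseteq\wt Y_n\to Z$ factors through $U'$. So it avoids $R_Z$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:arc}
The set $\Sigma$ is a point or an arc with endpoints $\wt x$ and $\wt x'$.
\end{prop}

\begin{proof}
Fix an atlas $\cU$ and a point $z\in\Sigma$. We claim that a neighborhood of $z$ in $[\wt x,z]$ is contained in a single $V$-piece, for some $V\in\cU$. This is clear if $z=\wt x$.

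Otherwise, let $\cP$ be the class of based patches $U$ with $z\notin\wt U$. It is non-empty: take a small neighborhood of the base point in a finite cover of some $Y_n$ which separates $\wt x$ from $z$. It contains no carrier, because $z\in\Sigma$. So the hypothesis of Lemma~\ref{lem:game} fails. By Lemma~\ref{lem:avoid} with $R=\{z\}$, there must be $U\in\cP$ and $V\in\cU$, and a $V$-piece $C$ which contains $z$ and meets $\wt U$. By Proposition~\ref{prop:convex},
\[
 [\wt x,z]\subseteq\wt U\cup C.
\]
As $\wt U$ is closed and does not contain $z$, the claim follows.

The situation is symmetric. We may use $\wt x'$ as the base point of $\wh X$. For large $n$, the patch $Y_n$ is then a $\cU_0$-carrier of $\theta^{-1}$, and Lemma~\ref{lem:endpoint} gives the point $\wt x$. So the claim also holds for $[\wt x',z]$.

By Proposition~\ref{prop:convex} we have $\Sigma\subseteq[\wt x,z]\cup[\wt x',z]$. So a neighborhood of $z$ in $\Sigma$ is covered by two pieces. By compactness, $\Sigma$ is a finite union of non-empty sets $\Sigma\cap C$, with $C$ a piece. Each of these is a continuum, by Proposition~\ref{prop:convex}, and lies over a member of $\cU$.

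The map $\Sigma\to X$ is light, so these continua are arbitrarily small when $\cU$ is fine enough. By \S\ref{ss:continua}, $\Sigma$ is locally connected, and hence arc connected. If $\wt x\ne\wt x'$, an arc joining them equals $\Sigma$ by Corollary~\ref{cor:dendrite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Restrict the tautological geometric map to $\Sigma$, and use the isomorphism $k(\wt x')\simeq\ov x'$. By Propositions~\ref{prop:arc} and \ref{prop:reduced}, this gives a reduced geometric path $\ov\gamma$ from $\ov x$ to $\ov x'$.

Let $T$ be a de~Jong covering and let $t\in F_{\ov x}(T)$. Choose $\cU$ such that $T$ is a $\cU$-covering. By Corollary~\ref{cor:carrier}, there is a $\cU$-carrier with a pointed map $\varphi\colon U\to T$. Since $\Sigma\subseteq\wt U$, the map $\varphi$ gives a lift of $\ov\gamma$ to $T$. It starts at $t$ and ends at $\varphi(e_U)=\theta(t)$. So $\ov\gamma$ has monodromy $\theta$.

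Now let $\ov\gamma_1$ and $\ov\gamma_2$ be reduced paths with the same monodromy, and suppose that their developments lie in $\wt Y_n$. Each member $Z$ of the tower of $Y_n$ embeds in a de~Jong covering. So the two developments end at the same element of $F_{\ov x'}(Z)$. Hence they have the same endpoint in $\wh X$, with the same identification with $\ov x'$. By Corollary~\ref{cor:dendrite} they parametrize the same arc or point. By Lemma~\ref{lem:dev}, $\ov\gamma_1$ and $\ov\gamma_2$ agree.

Thus the composite of the two maps in the theorem is bijective. The first map is surjective by Proposition~\ref{prop:reduced}, so both are bijective.
\end{proof}

\section{The geometric arc fundamental group}\label{s:ga}

In this section we apply Theorem~\ref{thm:main} to the geometric coverings of $X$, and study the paths which they lift.

\subsection{Liftable paths and tame paths}

Order the Berkovich line $\A^1$ by setting $\xi\le\xi'$ if $|P(\xi)|\le|P(\xi')|$ for all $P\in K[t]$. The words increasing, decreasing and monotone are used in the weak sense.

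\begin{definition}\label{def:tame}
A path $\gamma$ in $X$ is \emph{tame} if for every parameter $\tau$ and every analytic function $f$ defined near $\gamma(\tau)$, the path $f\circ\gamma$ is monotone on a left neighborhood and on a right neighborhood of $\tau$.

A geometric path from $\ov x$ to $\ov x'$ is \emph{liftable} if, for every geometric covering $T$, it has a lift starting at each element of $F_{\ov x}(T)$ and a lift ending at each element of $F_{\ov x'}(T)$.
\end{definition}

\begin{thm}\label{thm:ga}
Let $X$ be a connected $\sigma$-compact space.
\begin{enumerate}[(a)]
\item Monodromy is a bijection from the liftable reduced paths from $\ov x$ to $\ov x'$ onto $\pi_1^{\ga}(X;\ov x,\ov x')$. In particular, $\pi_1^{\ga}(X,\ov x)\to\pi_1^{\dJ}(X,\ov x)$ is injective.
\item Every liftable reduced path is tame.
\item If $X$ is a smooth curve, then a reduced path is liftable if and only if it is tame, if and only if it is a finite concatenation of geometric arcs (possibly degenerate).
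\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
Lifts are unique, so a liftable path defines an element of $\pi_1^{\ga}(X;\ov x,\ov x')$. By Theorem~\ref{thm:main}, distinct reduced paths define distinct elements.

Conversely, let $\theta\in\pi_1^{\ga}(X;\ov x,\ov x')$, and let $\ov\gamma$ be the reduced path representing its restriction to de~Jong coverings. Let $T$ be a connected geometric covering, and let $t\in F_{\ov x}(T)$. A de~Jong covering of $T$ is a geometric covering of $X$. So $\theta$ induces an element of $\pi_1^{\dJ}(T;t,\theta(t))$.

By Lemma~\ref{lem:image}, Theorem~\ref{thm:main} applies to $T$. Hence this element is the monodromy of a reduced path in $T$. The image of that path in $X$ is reduced, and acts as $\theta$ on the de~Jong coverings of $X$. So it is $\ov\gamma$. Thus $\ov\gamma$ has a lift from $t$ to $\theta(t)$. As $\theta$ is bijective on fibers, $\ov\gamma$ is liftable, with monodromy $\theta$.
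\end{proof}

\subsection{Liftable paths are tame}

We need a consequence of the local structure of curves.

\begin{lem}\label{lem:test}
Let $C\to X$ be a test curve and let $\alpha\colon[0,1]\to C$ be an arc. Then the image of $\alpha$ in $X$ is a tame path.
\end{lem}

\begin{proof}
Let $C$ be defined over $L$. The map $\A^1_L\to\A^1_K$ preserves the order. So it suffices to show that a function $f$ defined near $\alpha(1)$ on $C$ is monotone along $\alpha$ near $1$. An arc has a finite non-empty set of lifts along each surjective finite \'etale map \cite[Corollary~5.1.6]{ALY}. Passing to the limit over finite separable extensions of $L$, we may assume that $L$ is algebraically closed.

By semistable reduction (see \cite[\S3.6]{Ber93}), a point of type 1 or 4 has a basis of neighborhoods which are discs. If $\alpha(1)$ is such a point, the end of $\alpha$ runs through the boundary points of shrinking subdiscs. The absolute value of every function on the disc decreases along it.

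If $\alpha(1)$ has type 2 or 3, then the end of $\alpha$ runs along the skeleton of an open annulus. Write $f=\sum a_nt^n$ there. Near $\alpha(1)$, the function $f-a_0$ is zero or has finitely many zeros. In the second case, after shrinking the annulus, it has a dominant term $a_nt^n$ with $n\ne0$. At the point of radius $r$ we then have $|f-c|=\max(|a_0-c|,|a_n|r^n)$ for all $c\in L$. So $f$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ga}(b)]
Let $\ov\gamma$ be a reduced path on $[0,1]$ which is not tame. We construct a geometric covering to which it does not lift. After reversing the path if necessary, there are $\tau>0$ and a function $f$ such that $f\circ\gamma$ is monotone on no interval $[\sigma,\tau]$ with $\sigma<\tau$. Put $z=\wt\gamma(\tau)$, so that $z\ne\wt x$. Choose a chart $W$ which is a neighborhood of $\gamma(\tau)$ and on which $f$ is defined.

Let $U$ be a based patch with $z\notin\wt U$. We describe three ways of enlarging $U$ which preserve this condition.

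\smallskip\noindent\emph{Move 1.} Let $V$ be a chart not containing $\gamma(\tau)$. Pass to a $V$-extension, using Lemma~\ref{lem:avoid} with $R=\{z\}$.

\smallskip\noindent\emph{Move 2.} Choose $\sigma<\tau$ such that $\wt\gamma([\sigma,\tau])$ lies over $W$ and is disjoint from $\wt U$. The path $f\circ\gamma$ is not increasing on $[\sigma,\tau]$. So there are $\sigma\le a<b\le\tau$, a polynomial $P$ and a radius $s$ with
\[
 |P(f)(\gamma(a))|>s>|P(f)(\gamma(b))|.
\]
Consider the charts $V=W\cap\{|P(f)|\le s\}$ and $V'=W\cap\{|P(f)|\ge s\}$. Then $\gamma(a)\notin V$ and $\gamma(b)\notin V'$. Let $R$ be the $V'$-piece through $z$, or $R=\{z\}$ if $\gamma(\tau)\notin V'$.

Suppose that $R$ meets $\wt U$, or that a $V$-piece $C$ meets both $R$ and $\wt U$. In the first case put $C=\varnothing$. Then $\wt U\cup C\cup R$ is convex, so it contains the arc $\wt\gamma([0,\tau])$. This forces $\wt\gamma(a)\in R$. By convexity $\wt\gamma(b)\in R$, which is impossible: a $V'$-piece lies over $V'$, and $\{z\}$ does not contain $\wt\gamma(a)$.

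So Lemma~\ref{lem:avoid} gives a $V$-extension $U'$ with $\wt U'\cap R=\varnothing$. A second application gives a $V'$-extension $U''$ of $U'$ with $z\notin\wt U''$. We pass to $U''$.

\smallskip\noindent\emph{Move 3.} Do the same with all inequalities involving $s$ reversed, using that $f\circ\gamma$ is not decreasing on $[\sigma,\tau]$.

\smallskip
Choose countably many charts in $X\setminus\{\gamma(\tau)\}$ whose interiors cover it. Start from any $U_0$ with $z\notin\wt U_0$. Perform Move~1 infinitely often for each of these charts, and perform Moves~2 and 3 infinitely often. Let $T=\bigcup U_n$ be the resulting \'etale space.

We claim that $T$ is a geometric covering. Let $\alpha$ be an arc in a test curve $C$, and take a lift of $\alpha|_{[0,1)}$ to $T_C$. Let $\beta\colon[0,1)\to T$ be its image. It suffices to show that $\beta$ stays in some $U_n$. Indeed, the set of limit points of the lift at $1$ is then a non-empty connected subset of a finite fiber of $(U_n)_C\to C$.

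If $\alpha(1)$ does not map to $\gamma(\tau)$, then some $\beta([t_0,1))$ lies over a chart used in Move~1, and Lemma~\ref{lem:union} applies. Otherwise, by Lemma~\ref{lem:test}, some $\beta|_{[t_0,1)}$ lies over $W$, and $f$ is monotone along it, say increasing. Consider an instance $U\subseteq U'\subseteq U''$ of Move~2 with $\beta(t_0)\in U$. The path $\beta|_{[t_0,1)}$ lies first over $V$ and then over $V'$, where either part may be absent. By Lemma~\ref{lem:union}, the first part lies in $U'$ and the second in $U''$. If $f$ is decreasing, use Move~3. This proves the claim.

Suppose that $\ov\gamma$ had a lift to $T$ starting at the base point. It would lie in some $\Int U_n$. Lifting further to the tower of $U_n$, we find by Lemma~\ref{lem:dev} that $\wt\gamma$ lies in $\wt U_n$. This contradicts $z\notin\wt U_n$.
\end{proof}

\subsection{Curves}

\begin{proof}[Proof of Theorem~\ref{thm:ga}(c)]
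Let $\ov\gamma$ be reduced and tame, and fix $\tau$. Choose a finite map $f$ from an affinoid neighborhood of $\gamma(\tau)$ to a disc. On each side of $\tau$, the path $f\circ\gamma$ is monotone near $\tau$. It is constant on no interval, since $\wt\gamma$ is injective and the maps involved are light. So it is injective on each side of $\tau$, and so is $\gamma$. By compactness, $\ov\gamma$ is a finite concatenation of geometric arcs.

In view of (b), it remains to show that a geometric arc $\ov\gamma$ is liftable. Let $T$ be a geometric covering. A lift on $[0,t]$ extends slightly beyond $t$, because $T_{\ov\gamma}\to[0,1]$ is a local homeomorphism. Now consider a lift on $[0,t)$. Since $X$ is itself a test curve, the underlying path converges to a point of $T$. This point has an open neighborhood $O'$ which is finite over an open subset $O\subseteq X$. Near $t$ the lift lies in the covering space $O'_{\ov\gamma}$ of $\gamma^{-1}(O)$. So it extends to $t$.
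\end{proof}

\begin{example}
The inclusion $\pi_1^{\ga}\subseteq\pi_1^{\dJ}$ is strict for the closed unit disc $X$ over $\mathbf C_p$. Let $\eta$ be the Gauss point. Take $a\ne b$ in one residue disc, and let $\zeta$ be the boundary point of the smallest closed disc containing both. For a prime $\ell\ne p$, an $\ell$-th root of $(t-a)/(t-b)$ defines a finite \'etale cover $W$ of an affinoid neighborhood of the arc from $\eta$ to $\zeta$. It has one point above $\zeta$, and it splits above the other points of the arc.

So there is an arc in $W$ which joins two distinct points above $\eta$ through the point above $\zeta$. It lifts to $\wt W\subseteq\wt X$, by \cite[Corollary~5.1.6]{ALY} and compactness. After a deck transformation, it starts at any chosen point above $\eta$.

Concatenate such arcs for infinitely many distinct residue discs. Each neighborhood of $\eta$ contains almost all residue discs. So the resulting path converges in each finite cover of $X$, and hence in $\wt X$. The completed path is injective, because $\wt X$ contains no simple closed curve. It defines a reduced loop at $\eta$ which is not a finite concatenation of arcs.
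\end{example}

\end{document}
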